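\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{hypA}{A.1}
\newtheorem*{hypB}{A.2}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\into}{\int_0^1}
\newcommand{\intq}{\iint_Q}
\newcommand{\intw}{\iint_{Q_\omega}}
\newcommand{\Qb}{\overline{Q}}

\begin{document}

\title[A short proof of local null controllability]{A short proof of local
null controllability for a degenerate parabolic equation with nonlocal
diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35K65, 93B05; Secondary 35K55}
\keywords{Degenerate parabolic equations, null controllability, nonlocal
diffusion, change of time, Carleman inequality}

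\begin{abstract}
We give a short, self-contained proof of the theorem of Demarque, L\'imaco
and Viana that the weakly degenerate equation
\[
u_t-\ell\Big(\into u\Big)(a(x)u_x)_x+f(t,x,u)=h\chi_\omega
\]
is locally null controllable. A change of time moves the nonlocal term into a
bounded potential, and the observability inequality for such potentials
follows from one identity and one completed square. When $\inf\ell>0$, the
same argument controls initial data of any size.
\end{abstract}
\maketitle

\section{Introduction}

Let $T>0$ and $\omega=(\alpha,\beta)$, where $0<\alpha<\beta<1$. This note
concerns the system
\begin{equation}\label{prob}
\begin{cases}
u_t-\ell\big(\into u\big)(a(x)u_x)_x+f(t,x,u)=h\chi_\omega
  &\text{in }(0,T)\times(0,1),\\
u(t,0)=u(t,1)=0 &\text{for }t\in(0,T),\\
u(0,x)=u_0(x) &\text{for }x\in(0,1),
\end{cases}
\end{equation}
with state $u$ and control $h$. The hypotheses are those of Demarque,
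L\'imaco and Viana \cite{DLV}, who write $b(x,r)=\ell(r)a(x)$.

\begin{hypA}
The function $\ell\in C^1(\R)$ has bounded derivative and $\ell(0)=1$. The
function $a\in C([0,1])\cap C^1((0,1])$ vanishes at $0$ and is positive
elsewhere. For some $K\in[0,1)$,
\[
0\le xa'(x)\le Ka(x),\qquad 0<x\le1.
\]
\end{hypA}

\begin{hypB}
The function $f\in C^1([0,T]\times[0,1]\times\R)$ has bounded derivatives,
and $f(t,x,0)=0$.
\end{hypB}

The model case is $a(x)=x^K$ with $0<K<1$. The problem is to drive to zero, at
time $T$, every datum that is small in the energy space $H^1_a$ of
Section~\ref{sec:prelim}.

For $\ell\equiv1$, null controllability was proved by Alabau-Boussouira,
Cannarsa and Fragnelli \cite{ACF}; see also \cite{CMV} for powers of $x$. Both
works adapt the Carleman method of Fursikov and Imanuvilov \cite{FI}. Nonlocal
diffusion without degeneracy was treated in \cite{FLM}. The two features were
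combined in \cite{DLV}. That proof starts from a Carleman estimate with two
large parameters, modelled on \cite{AAF} and obtained in ten lemmas with the
help of a Hardy--Poincar\'e inequality and a Caccioppoli-type estimate. It
continues with a second Carleman estimate, weighted regularity estimates for
controlled states, and the verification of the hypotheses of Liusternik's
inverse mapping theorem. Later work keeps this Carleman computation
\cite{DLVcar} and this inversion scheme \cite{LBSY}.

The proof given here has two steps. First, in the time variable
$\tau=\int_0^t\ell(\into u)$ the principal part of \eqref{prob} is linear, and
the remaining nonlinear term can be written as a bounded potential times the
state. It is therefore enough to control
\begin{equation}\label{lin}
y_t-(ay_x)_x+cy=k\chi_\omega
\end{equation}
uniformly for $|c|\le M$, and to apply Kakutani's theorem. No spaces weighted
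in time are needed, and no nonlinear map is differentiated. This change of
time is a known device for uncontrolled nonlocal equations: see Chipot,
Valente and Vergara Caffarelli \cite{CVV} and, for time-dependent terms,
Caraballo, Carvalho and Julio \cite{CCJ}. Freezing a potential and using
Kakutani's theorem is also standard, as in \cite{FZ}.

The controllability of \eqref{lin} is known from \cite{ACF}, but it holds the
whole difficulty of the degeneracy, so the second step is a short proof of it.
Near $x=0$ we use the weight of \cite{ACF}. As in \cite{AAF,DLV}, its
derivative changes sign in $\omega$. Three choices shorten the computation.
\begin{itemize}
\item The weight $p$ satisfies $ap'=x$ to the left of $\omega$ and $ap'=x-1$
to the right. Both sides are then handled at once, with one large parameter
and no boundary terms.
\item A bump function supported in $\omega$ is added to the multiplier. This
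variant of the usual freedom in splitting the conjugated operator \cite{FI}
makes the gradient term positive everywhere, so no Caccioppoli estimate is
needed.
\item Completing a square, as in the textbook proof of Heisenberg's
uncertainty inequality, replaces the Hardy--Poincar\'e inequality.
\end{itemize}
Beyond elementary functional analysis, we quote only Kakutani's theorem and
the solvability of the heat equation of a self-adjoint operator.

The result to be proved is \cite[Theorem 1.1]{DLV}.

\begin{thm}\label{main}
Assume A.1 and A.2. For every $T>0$ there is $\varepsilon>0$ with the
following property. If $u_0\in H^1_a$ and $\|u_0\|_{H^1_a}\le\varepsilon$,
then for some $h\in L^2((0,T)\times\omega)$ the system \eqref{prob} has a
solution $u\in H^1(0,T;L^2(0,1))\cap L^2(0,T;H^2_a)$ such that
\[
u(T,x)=0\quad\text{for all }x\in[0,1].
\]
\end{thm}

Section~\ref{sec:prelim} sets up the spaces, Section~\ref{sec:lin} treats
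\eqref{lin}, and Section~\ref{sec:main} proves the theorem. The Carleman
computation is in Appendix~\ref{app}.

\section*{Further Comments}

\begin{enumerate}
\item Global null controllability of \eqref{prob} is posed as an open question
in \cite{DLV}. Proposition~\ref{global} answers it when $\inf\ell>0$. In
Theorem~\ref{main}, smallness serves only to keep $\ell(\into u)$ away from
zero.
\item The construction needs only continuity of $\ell$. The bound on $\ell'$
is used to show that the control determines the state
(Remark~\ref{unique}).
\item The change of time relies on the product form of $b$. It does not apply
as it stands to a general $b(x,r)$, or to systems whose equations have
different nonlocal factors.
\end{enumerate}

\section{Preliminary Results}\label{sec:prelim}

We write $\|\cdot\|$ for the norm of $L^2(0,1)$. Let $H^1_a$ be the space of
absolutely continuous functions $u$ on $[0,1]$ with $u(0)=u(1)=0$ and
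$\sqrt a\,u_x\in L^2(0,1)$, and let
$H^2_a=\{u\in H^1_a:\ au_x\in H^1(0,1)\}$. These are Hilbert spaces, with
\[
\|u\|_{H^1_a}^2=\|u\|^2+\|\sqrt a\,u_x\|^2,\qquad
\|u\|_{H^2_a}^2=\|u\|_{H^1_a}^2+\|(au_x)_x\|^2.
\]
By A.1 the function $x^K/a(x)$ is nondecreasing, so
\begin{equation}\label{a}
1/a(x)\le x^{-K}/a(1).
\end{equation}
In particular $1/a$ is integrable, and $x/a(x)\to0$ as $x\to0$.

For a time horizon $S>0$, put $Q=(0,S)\times(0,1)$ and
$Q_\omega=(0,S)\times\omega$, and consider the Hilbert space
\[
X_S=H^1(0,S;L^2(0,1))\cap L^2(0,S;H^2_a).
\]
Throughout, $c\in L^\infty(Q)$ satisfies $|c|\le M$. Constants denoted by $C$
depend only on $a$, $\omega$, $S$ and $M$.

The operator $u\mapsto-(au_x)_x$ with domain $H^2_a$ is the nonnegative
self-adjoint operator associated with the closed form $\into au_xv_x$ on
$H^1_a$. The following facts hold for any such operator.

\begin{prop}\label{wp}
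The space $X_S$ embeds continuously in $C([0,S];H^1_a)$, and
\begin{equation}\label{chain}
\intq(ay_x)_x\,y_t=-\frac12\Big[\into ay_x^2\Big]_{t=0}^{t=S},
\qquad y\in X_S.
\end{equation}
For $y_0\in H^1_a$ and $g\in L^2(Q)$, the problem $y_t-(ay_x)_x+cy=g$,
$y(0)=y_0$, has a unique solution $y\in X_S$, and
$\|y\|_{X_S}\le C(\|y_0\|_{H^1_a}+\|g\|_{L^2(Q)})$.
\end{prop}

For $c=0$ see \cite[Lemme 3.3 and Th\'eor\`eme 3.6]{B}. The term $cy$ is a
bounded perturbation. The constant depends on $c$ only through $M$, because
Gronwall's lemma bounds $\|y\|_{L^2(Q)}$ and $cy$ can then be moved to the
right-hand side.

\begin{lem}\label{compact}
The space $X_S$ embeds continuously in $C(\Qb)$, and its closed balls are
compact in $C(\Qb)$.
\end{lem}

\begin{proof}
Let $\|y\|_{X_S}\le1$. Proposition~\ref{wp}, \eqref{a} and the
Cauchy--Schwarz inequality give
\[
|y(t,x)-y(t,x')|\le C|x-x'|^{(1-K)/2},\qquad
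\|y(t)-y(t')\|\le|t-t'|^{1/2}.
\]
Averaging over an interval of length $\eta\in(0,1)$ that contains $x$, we get
\[
|y(t,x)-y(t',x)|\le C\eta^{(1-K)/2}+\eta^{-1/2}|t-t'|^{1/2}.
\]
So the unit ball is equicontinuous. It is uniformly bounded because
$y(t,0)=0$, and the Arzel\`a--Ascoli theorem applies. The ball is closed in
$C(\Qb)$ because it is weakly compact in $X_S$.
\end{proof}

\section{The linear problem associated with \texorpdfstring{\eqref{prob}}{(1.1)}}
\label{sec:lin}

The adjoint of \eqref{lin} is
\begin{equation}\label{adj}
v_t+(av_x)_x=cv\quad\text{in }Q,\qquad v\in X_S.
\end{equation}
Fix $q\in C^\infty([0,1])$ such that
\[
q(x)=x\ \text{ on }[0,\alpha],\qquad q(x)=x-1\ \text{ on }[\beta,1].
\]
By \eqref{a}, $q/a$ extends continuously to $[0,1]$ and vanishes at both
endpoints. Fix $p\in C^1([0,1])$, and for $s\ge1$ define $\sigma$, by
requiring
\[
p'=\frac qa,\qquad \max p=-1,\qquad \sigma(t)=\frac{s}{t^2(S-t)^2}.
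\]

\subsection{A Carleman inequality}

The next estimate is proved in Appendix~\ref{app}.

\begin{prop}\label{carleman}
There are $s\ge1$ and $C>0$, depending only on $a$, $\omega$, $S$ and $M$,
such that every solution of \eqref{adj} satisfies
\[
\intq\sigma^2e^{2\sigma p}v^2\le C\intw\sigma^3e^{2\sigma p}v^2.
\]
\end{prop}

\subsection{Null controllability of the linear system}

\begin{prop}\label{linear}
For every $u_0\in H^1_a$ there are $k\in L^2(Q_\omega)$ and a solution
$y\in X_S$ of \eqref{lin} with
\[
y(0)=u_0,\qquad y(S)=0,\qquad \|y\|_{X_S}\le C_0\|u_0\|_{H^1_a}.
\]
The constant $C_0$ depends only on $a$, $\omega$, $S$ and $M$.
\end{prop}

\begin{proof}
Let $v$ solve \eqref{adj}. Then $\frac{d}{dt}\|v\|^2\ge-2M\|v\|^2$, so
$\|v(0)\|\le e^{MS}\|v(t)\|$ for all $t$. The weight $\sigma^2e^{2\sigma p}$
has a positive lower bound for $S/4\le t\le3S/4$, while
$\sigma^3e^{2\sigma p}$ is bounded on $Q$. Proposition~\ref{carleman}
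therefore gives
\[
\|v(0)\|^2\le C\intw v^2.
\]
Hence $v|_{Q_\omega}\mapsto-\into u_0v(0)$ is a well-defined linear form on a
subspace of $L^2(Q_\omega)$, of norm at most $C\|u_0\|$. It is represented by
some $k\in L^2(Q_\omega)$ with $\|k\|_{L^2(Q_\omega)}\le C\|u_0\|$.

Let $y$ solve \eqref{lin} with this $k$ and $y(0)=u_0$. Proposition~\ref{wp}
gives the bound on $y$. For every solution $v$ of \eqref{adj},
\[
\into y(S)v(S)=\into u_0v(0)+\intw kv=0.
\]
By Proposition~\ref{wp} with time reversed, we may choose $v(S)=y(S)$. Thus
$y(S)=0$.
\end{proof}

\section{Main Result}\label{sec:main}

\subsection{The change of time}

We use Kakutani's theorem in the following form \cite{G}.

\begin{thm}[Kakutani--Fan--Glicksberg]\label{kak}
Let $\mathcal B$ be a nonempty compact convex subset of a Banach space.
Suppose that $\Phi$ assigns to each $z\in\mathcal B$ a nonempty convex set
$\Phi(z)\subset\mathcal B$, and that the graph of $\Phi$ is closed. Then
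$y\in\Phi(y)$ for some $y\in\mathcal B$.
\end{thm}

\begin{prop}\label{global}
Let $a$ and $f$ be as in A.1 and A.2, and let $\ell$ be any continuous
function on $\R$ with $\ell\ge\ell_0>0$. For every $u_0\in H^1_a$ there are
$h\in L^2((0,T)\times\omega)$ and a solution $u\in X_T$ of \eqref{prob} with
\[
u(T)=0,\qquad \sup|u|\le C_1\|u_0\|_{H^1_a},
\]
where $C_1>0$ does not depend on $u_0$.
\end{prop}

\begin{proof}
Take $S=\ell_0T$ and $M=\ell_0^{-1}\sup|D_3f|$, and denote the variable in
$[0,S]$ by $\tau$. For $z\in C(\Qb)$ define
\begin{gather*}
\mu_z(\tau)=\frac1{\ell\big(\into z(\tau,x)\,dx\big)},\qquad
t_z(\tau)=\int_0^\tau\mu_z,\\
c_z(\tau,x)=\mu_z(\tau)\into D_3f\big(t_z(\tau),x,\xi z(\tau,x)\big)\,d\xi.
\end{gather*}
Since $0<\mu_z\le1/\ell_0$, we have $0\le t_z\le T$. So $c_z$ is well defined,
and
\begin{equation}\label{cz}
|c_z|\le M,\qquad c_z\,z=\mu_z\,f(t_z,x,z).
\end{equation}
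The map $z\mapsto c_z$ is continuous from $C(\Qb)$ to itself, because $1/\ell$
and $D_3f$ are uniformly continuous on compact sets.

Let $\mathcal B=\{y\in X_S:\ \|y\|_{X_S}\le C_0\|u_0\|_{H^1_a}\}$. By
Lemma~\ref{compact}, this is a compact convex subset of $C(\Qb)$. For
$z\in\mathcal B$, let $\Phi(z)$ be the set of all $y\in\mathcal B$ such that
\begin{equation}\label{Phi}
y(0)=u_0,\qquad y(S)=0,\qquad
y_\tau-(ay_x)_x+c_zy=0\ \text{ a.e. in }Q\setminus Q_\omega.
\end{equation}
This set is convex, and it is nonempty by Proposition~\ref{linear}. Suppose
that $y_n\in\Phi(z_n)$ and that $z_n\to z$ and $y_n\to y$ uniformly. Then
$y_n\rightharpoonup y$ in $X_S$ and $c_{z_n}y_n\to c_zy$ uniformly, so
\eqref{Phi} passes to the limit. Thus the graph of $\Phi$ is closed.

Theorem~\ref{kak} provides $y\in\Phi(y)$. By \eqref{cz} and \eqref{Phi},
\begin{equation}\label{fixed}
y_\tau-(ay_x)_x+\mu_yf(t_y,x,y)=k\chi_\omega
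\end{equation}
for some $k\in L^2(Q_\omega)$. The function $\mu_y$ is continuous and
positive, so $t_y$ is a $C^1$ diffeomorphism of $[0,S]$ onto an interval
$[0,T_*]$ with $T_*\le T$. Set
\[
u(t_y(\tau),x)=y(\tau,x),\qquad
h(t_y(\tau),x)=\frac{k(\tau,x)}{\mu_y(\tau)},
\]
and let $u$ and $h$ vanish for $T_*<t\le T$. Then $h$ is square integrable,
and $u\in X_T$ because $u(T_*)=y(S)=0$. Since $y_\tau=\mu_yu_t$ and
$1/\mu_y=\ell(\into u)$, dividing \eqref{fixed} by $\mu_y$ gives \eqref{prob}
for $t<T_*$. For $t>T_*$ the equation holds because $f(t,x,0)=0$. Finally,
$\sup|u|=\sup|y|\le C_1\|u_0\|_{H^1_a}$ by Lemma~\ref{compact}.
\end{proof}

\subsection{Local null controllability of the nonlinear system}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\delta>0$ such that $\ell\ge1/2$ on $[-\delta,\delta]$. Apply
Proposition~\ref{global} with $\max\{\ell,1/2\}$ in place of $\ell$, and put
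$\varepsilon=\delta/C_1$. If $\|u_0\|_{H^1_a}\le\varepsilon$, the resulting
state satisfies $|\into u|\le\delta$ at all times. Hence it solves
\eqref{prob} with the original $\ell$. It is continuous, so $u(T,x)=0$ for
every $x\in[0,1]$.
\end{proof}

\begin{rem}\label{unique}
This state is the only solution in $X_T$ with datum $u_0$ and control $h$. If
$\tilde u$ is another, multiply the difference of the two equations by
$d=u-\tilde u$. Since $\ell(\into u)\ge0$,
\[
\frac12\frac{d}{dt}\|d\|^2\le
\big(\sup|\ell'|\,\|(a\tilde u_x)_x\|+\sup|D_3f|\big)\|d\|^2,
\]
and Gronwall's lemma gives $d=0$.
\end{rem}

\appendix

\section{Proof of Proposition \ref{carleman}}\label{app}

The function
\[
\gamma=2q'-\frac{qa'}{a}
\]
is continuous and bounded on $(0,1]$. By A.1, $\gamma\ge2-K$ on $(0,\alpha]$
and $\gamma\ge2$ on $[\beta,1]$. Hence $\{\gamma\le1\}$ is a compact subset of
$\omega$, and we can fix a nonnegative $\rho\in C_c^\infty(\omega)$ with
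\begin{equation}\label{bump}
\gamma+\rho\ge1\quad\text{on }(0,1].
\end{equation}
Put $m=q'+\rho$. Then
\begin{equation}\label{outside}
q'=m=1,\qquad \rho=0,\qquad \gamma-1\ge1-K>0\qquad\text{outside }\omega.
\end{equation}
In particular $am'\in C^1([0,1])$. Direct differentiation gives
\begin{equation}\label{deriv}
\Big(\frac qa\Big)'=\frac{\gamma-q'}{a},\qquad
\Big(\frac{q^2}a\Big)'=\gamma\,\frac qa,\qquad
1+|\sigma'|+|\sigma''|\le\frac Cs\,\sigma^2,
\end{equation}
with $C$ independent of $s\ge1$.

Let $v$ solve \eqref{adj} and put $w=e^{\sigma p}v$. Since $p\le-1$, each
function $\sigma^je^{\sigma p}$ with $j\ge0$, extended by zero at $t=0$ and
$t=S$, belongs to $C^1(\Qb)$. Moreover,
\[
aw_x=e^{\sigma p}(av_x+\sigma qv),\qquad
(qv)_x=q'v+\frac qa\,av_x\in L^2(Q).
\]
So each $\sigma^jw$ belongs to $X_S$ and vanishes at $t=0$ and $t=S$. This
ensures that all the integrals below converge.

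Substituting $v=e^{-\sigma p}w$ in \eqref{adj}, and subtracting
$\sigma\rho w$ from both sides, we find
\begin{equation}\label{split}
L^+w+L^-w=(c-\sigma\rho)w,
\end{equation}
where
\[
L^+w=(aw_x)_x+Vw,\qquad
L^-w=w_t-\sigma(2qw_x+mw),\qquad
V=\sigma^2\frac{q^2}a-\sigma'p.
\]

\begin{lem}\label{identity}
We have
\[
\intq L^+w\,L^-w=\intq\sigma(\gamma+\rho)\,aw_x^2+\intq Bw^2,
\]
where
\[
B=(\gamma\sigma^3-2\sigma\sigma')\frac{q^2}a+\frac12\sigma''p
-\sigma\rho V-\frac12\sigma(am')'.
\]
\end{lem}

\begin{proof}
By \eqref{chain} and an integration by parts in $t$,
\[
\intq L^+w\;w_t=-\frac12\intq V_tw^2.
\]
By \eqref{a} and \eqref{deriv}, $q/a$ is absolutely continuous on $[0,1]$. So
are $V$, $w$ and $aw_x$, for almost every $t$. Both $q/a$ and $w$ vanish at
$x=0$ and $x=1$. We may therefore integrate by parts in $x$, without boundary
terms:
\begin{align*}
-\into(aw_x)_x\,2qw_x
  &=-\into\frac qa\big((aw_x)^2\big)_x=\into(\gamma-q')\,aw_x^2,\\
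-\into(aw_x)_x\,mw
  &=\into m\,aw_x^2-\frac12\into(am')'w^2,\\
-\into Vw\,(2qw_x+mw)
  &=\into\big((qV)_x-mV\big)w^2=\into(qV_x-\rho V)w^2.
\end{align*}
Multiply these three identities by $\sigma$, integrate in $t$, and add them to
the first one. The lemma follows, because $m-q'=\rho$ and, by \eqref{deriv},
\[
\sigma qV_x=(\gamma\sigma^3-\sigma\sigma')\frac{q^2}a,\qquad
-\frac12V_t=-\sigma\sigma'\frac{q^2}a+\frac12\sigma''p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{carleman}]
For almost every $t$,
\begin{equation}\label{square}
0\le\into a\Big(w_x+\sigma\frac qa\,w\Big)^2
=\into aw_x^2+\into\Big(\sigma^2\frac{q^2}a-\sigma q'\Big)w^2.
\end{equation}
By \eqref{split}, $L^+w\,L^-w\le\frac14(c-\sigma\rho)^2w^2$. Insert this in
Lemma~\ref{identity}, and bound the gradient term from below by \eqref{bump}
and \eqref{square}. The result is
\begin{equation}\label{E}
\intq Ew^2\le0,\qquad
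E=B+\sigma^2q'-\sigma^3\frac{q^2}a-\frac14(c-\sigma\rho)^2.
\end{equation}
For $x\notin\omega$, \eqref{outside} and \eqref{deriv} give
\begin{align*}
E&=\big((\gamma-1)\sigma^3-2\sigma\sigma'\big)\frac{q^2}a
   +\sigma^2+\frac12\sigma''p-\frac{c^2}4\\
 &\ge\Big(1-K-\frac Cs\Big)\sigma^3\frac{q^2}a
   +\Big(1-\frac Cs\Big)\sigma^2.
\end{align*}
Fix $s$ so large that this is at least $\sigma^2/2$. On $Q_\omega$, the
potential $c$ and all the functions of $x$ that occur in $E$ are bounded. So
$|E|\le C\sigma^3$ there, by \eqref{deriv} and $\sigma\ge16/S^4$. Altogether,
\[
E\ge\tfrac12\sigma^2-C\sigma^3\chi_\omega\quad\text{a.e. in }Q,
\]
and \eqref{E} becomes $\intq\sigma^2w^2\le2C\intw\sigma^3w^2$. Since
$w=e^{\sigma p}v$, this is the required inequality.
\end{proof}

\end{document}
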